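\documentclass{amsart}

\usepackage{amssymb, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\map}{\rightarrow}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\dfn}{\textbf}

\title{Good Completions and the Homology of Finite Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bousfield-Kan completion, good space, pro-$p$ group, homology growth}
\subjclass{55P60 (Primary); 20E18, 20J05 (Secondary)}

\begin{document}

\begin{abstract}
We find obstructions to goodness in the sense of Bousfield and Kan that can be read from the finite covers of a space. A space of finite type with virtually solvable fundamental group is $\Z/p$-good if and only if the mod $p$ Betti numbers of its regular $p$-covers are bounded in each degree. A closed $3$-manifold is $\Z/p$-bad unless the pro-$p$ completion of its fundamental group is $p$-adic analytic. A finite complex with non-zero Euler characteristic is $\Z$-good if and only if its first homology group vanishes.
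\end{abstract}

\maketitle

\section{Introduction}

The $R$-completion $X^\wedge_R$ of a space $X$ is the homotopy limit of a tower of nilpotent spaces \cite{BK}. The tower always has the same $R$-homology as $X$, and Isaksen \cite{I} showed that it is essentially a fibrant replacement in a model structure on pro-spaces. The limit is less reliable. The space $X$ is \dfn{$R$-good} if $X \map X^\wedge_R$ is an $R$-homology isomorphism, and it is \dfn{$R$-bad} otherwise. This paper is about deciding which of the two occurs when $R$ is $\Z/p$ or $\Z$.

Several sufficient conditions for goodness are known. Nilpotent spaces and spaces with perfect fundamental group are good \cite{BK}. Virtually nilpotent spaces are $\Z/p$-good \cite{DDK}, and Bousfield \cite{Bo} proved the same for polycyclic-by-finite spaces and for $p$-seminilpotent spaces.

Much less is known about necessary conditions. The projective plane \cite{BK} and the Klein bottle \cite{Ba} are $\Z$-bad, and $S^1 \vee S^n$ is $\Z/p$-bad \cite{Bo}. Ivanov and Mikhailov \cite{IM1} \cite{IM2} showed that the completions of $S^1 \vee S^1$ have uncountable second homology. Benabent Guerrero and Flores \cite{BF} deduced that a countable complex is bad if its fundamental group maps onto a non-abelian free group, and Golub \cite{Go} recently proved that many wedges are $\Q$-bad. These results all go back to calculations with particular spaces.

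We prove the following theorem in Section \ref{sctn:rank}. A \dfn{regular $p$-cover} is a connected regular cover whose degree is a power of the prime $p$.

\begin{thm}
\label{thm:solv}
Let $X$ be a connected space of finite type whose fundamental group is virtually solvable, and let $Y = X^\wedge_{\Z/p}$. The following are equivalent:
\begin{enumerate}
\item $X$ is $\Z/p$-good;
\item $H_n(Y;\Z/p)$ is countable for every $n$;
\item $\pi_1 Y$ is $p$-adic analytic, and $\pi_n Y$ is a finitely generated $\Z_p$-module for every $n \geq 2$;
\item for every $n$, the dimension of $H_n(X';\Z/p)$ is bounded as $X'$ ranges over the regular $p$-covers of $X$.
\end{enumerate}
\end{thm}

That (3) implies (1) is a variation on Bousfield's theorems; the converse is the new part. For example, if $\pi_1 X = \Z$, then $X$ is $\Z/p$-good exactly when the mod $p$ homology groups of its universal cover are torsion modules over $\Z/p[t^{\pm 1}]$.

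The converse comes from an inequality that needs no hypothesis on the fundamental group. Let $G$ be the pro-$p$ completion of $\pi_1 X$. An open normal subgroup $N$ of $G$ determines covers $X_N$ of $X$ and $Y_N$ of $Y$. Write $b_n(N)$ for the dimension of $H_n(X_N;\Z/p)$. Write $s_n(N)$ for the codimension of the image of the Hurewicz map $\pi_n Y_N \map H_n(X_N;\Z/p)$, which is defined in Section \ref{sctn:tower}. Note that $s_1(N) = 0$.

\begin{thm}
\label{thm:growth}
Let $X$ be a connected space of finite type, and let $n, r \geq 1$. If $H_i(X^\wedge_{\Z/p};\Z/p)$ is countable for $i \leq nr$, then there is a constant $C$ such that
\[
b_n(N) \leq C \, |G:N|^{1/r} \Bigl( 1 + \log |G:N| + s_n(N) + \sum_{0<i<n} b_i(N) \Bigr)
\]
for every open normal subgroup $N$ of $G$.
\end{thm}

In particular, the first mod $p$ Betti numbers of the regular $p$-covers of a $\Z/p$-good space of finite type grow more slowly than every positive power of the degree. The case $n=1$, $r=2$ contains the theorem of \cite{IM1}. In low dimensions, such slow growth forces boundedness.

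\begin{thm}
\label{thm:low}
Let $X$ be a connected finite complex with $\chi(X) \leq 0$ that is either $2$-dimensional or a compact $3$-manifold. If $X$ is $\Z/p$-good, then it satisfies conditions (3) and (4) of Theorem \ref{thm:solv}.
\end{thm}

Over the integers, the obstruction is much sharper. We prove the next theorem in Section \ref{sctn:Z}.

\begin{thm}
\label{thm:Z}
Let $X$ be a connected space of finite type. If $X$ is $\Z$-good, then for every prime $p$, every regular $p$-cover $X' \map X$ is a rational homology isomorphism. Consequently, a connected finite complex with non-zero Euler characteristic is $\Z$-good if and only if $H_1(X;\Z) = 0$.
\end{thm}

All four theorems rest on one idea. If the completion has countable homology, then its chain complex has a measurable contraction modulo a countable subcomplex. Simplices on which the contraction is given by the same formula can be contracted simultaneously. Therefore, the contraction also operates on part of a fiber product of several copies of the completion. We show that this part is large enough to contain products of cycles, which are then boundaries. On the other hand, invariant multilinear forms detect such products.

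Baire category, and the comparison between the sizes of a $p$-adic group and of its modules, were already used for $\Z/p[[x]]$ in \cite{Bo} and \cite{IM1}. Our use of them is different, since we never calculate any homology group of a bad completion.

We do not obtain a classification of all good finite complexes. Section \ref{sctn:?} says precisely what is missing for $R = \Z/p$.

\subsection{Background}

Spaces are simplicial sets, and \dfn{finite type} means weakly equivalent to a CW complex with finitely many cells in each dimension. Finite sets count as countable. We use \cite{BK} for completions and \cite{DDMS} for pro-$p$ groups. From descriptive set theory we need only the Baire category theorem and one selection theorem, both of which are in \cite{Kec}.

\subsection{Organization}

Section \ref{sctn:tower} sets up a model for the completion, and Section \ref{sctn:contr} constructs the contraction. Section \ref{sctn:forms} contains some multilinear algebra. These are combined in Section \ref{sctn:growth} to prove Theorem \ref{thm:growth}. Theorems \ref{thm:solv} and \ref{thm:low} are deduced in Sections \ref{sctn:rank} and \ref{sctn:low}. Section \ref{sctn:Z} treats $\Z$-completions and depends only on Sections \ref{sctn:tower} and \ref{sctn:contr}. We end with some questions.

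\section{A Model for the Completion}
\label{sctn:tower}

Throughout the paper, $X$ is a connected space of finite type, and $R$ is $\Z$ or $\Z/p$.

For a simplicial group $\G$, let $E\G$ be the simplicial group whose group of $q$-simplices is $(\G_q)^{q+1}$; simplicial operators act both on the indices and on the entries. It is contractible, and it contains $\G$ as the diagonal. The coset space $\Eb \G = E\G/\G$ is a classifying space for $\G$. It is a Kan complex with one vertex, and $\Eb$ takes surjections to Kan fibrations with connected fibers.

Using Kan's loop group, we may assume that $X = \Eb\G$, where each $\G_q$ is a finitely generated free group. Let $\gamma_k$ denote the lower central series if $R = \Z$ and the lower $p$-central series if $R = \Z/p$. Put
\[
T_k = \Eb(\G/\gamma_k \G), \qquad \hat\G = \lim_k \G/\gamma_k\G, \qquad Y = \Eb \hat\G = \lim_k T_k.
\]
By \cite[III.6 and IV.4]{BK}, the map $X \map Y$ is a model for $X \map X^\wedge_R$, and
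\begin{equation}
\label{eq:tower}
\colim_k H^*(T_k; A) \cong H^*(X;A)
\end{equation}
for every $R$-module $A$. By the five lemma, (\ref{eq:tower}) also holds for local systems on the tower that are finite iterated extensions of constant ones.

Each $T_k$ is a countable nilpotent space with finitely generated homotopy groups. Hence the set $Y_q$ of $q$-simplices of $Y$ is a Polish space in the inverse limit topology. The homology of $Y$ always means ordinary homology, which ignores this topology.

\begin{lem}
\label{lem:open}
Let $\Delta^q \map \Sigma$ be an injection of spaces, and let $f: \Sigma \map Y$ be a map. Suppose that a simplex $\sigma$ has the same image in $T_k$ as $f|\Delta^q$. Then there is a map $f': \Sigma \map Y$ that restricts to $\sigma$ and has the same composite to $T_k$ as $f$. In particular, the face maps of $Y$ are open.
\end{lem}

\begin{proof}
The fibration $Y \map T_k$ has connected fibers, so $f|\Delta^q$ and $\sigma$ are homotopic over $T_k$. Extend this homotopy over $\Sigma$.
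\end{proof}

Now suppose that $R = \Z/p$. Then $T_k$ is finite in each degree, and its homotopy groups are finite $p$-groups. Thus $\pi_n Y = \lim_k \pi_n T_k$ is a pro-$p$ group, and $G = \pi_1 Y$ is the pro-$p$ completion of $\pi_1 X$. A connected space is \dfn{$p$-finite} if its homotopy groups are finite $p$-groups, almost all trivial. By (\ref{eq:tower}) and obstruction theory, every map from $X$ to a $p$-finite space extends up to homotopy over some $T_k$.

We write $H^c_*$ for \dfn{continuous homology} with coefficients in $\Z/p$, that is, for the inverse limit of the homology groups of a tower. Covers and Postnikov sections of $Y$ are formed levelwise. All of the groups in these towers are finite, so exact sequences and Serre spectral sequences pass to the limit. Applying (\ref{eq:tower}) to $\Z/p[G/N]$ gives $H^c_*(Y_N) \cong H_*(X_N;\Z/p)$. The Hurewicz map of the introduction is $\pi_n Y_N \map H^c_n(Y_N)$.

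\section{Contractions of Fiber Products}
\label{sctn:contr}

In this section, we fix $D$ and assume that $H_q(Y;R)$ is countable for $q \leq D$. We write $C_*$ for unnormalized chains with coefficients in $R$.

A subset of a Polish space will be called \dfn{measurable} if it belongs to the smallest $\sigma$-algebra that contains the open sets and is closed under the Souslin operation. Measurable functions are closed under composition. Measurable sets have the Baire property, and they are measurable for every Borel probability measure \cite[\S~29]{Kec}. The Jankov-von Neumann theorem \cite[18.1]{Kec} says that a Borel relation between Polish spaces contains the graph of a measurable function defined on its domain.

\begin{lem}
\label{lem:h}
There is a countable subspace $A$ of $Y$ with the following property. To each simplex $\sigma$ of dimension $q \leq D$, one can measurably assign a finite list of elements $\lambda_j(\sigma)$ of $R$ and $(q+1)$-simplices $\eta_j(\sigma)$, such that the operator $h(\sigma) = \sum_j \lambda_j(\sigma) \eta_j(\sigma)$ satisfies
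\[
\rho(\sigma) := \sigma - \partial h \sigma - h \partial \sigma \in C_q(A).
\]
\end{lem}

\begin{proof}
Start with a countable subspace that carries all of the homology in degrees at most $D$. Add countably many simplices to kill its classes that vanish in $Y$, and repeat countably many times. The union $A$ has $H_q(Y,A;R) = 0$ for $q \leq D$.

Represent $q$-chains by points of the Polish space $\coprod_l (R \times Y_q)^l$. The condition $\partial w - z \in C_q(A)$ is a Borel relation between lists $z$ and $w$, because it depends only on the coefficients, on equalities between simplices, and on membership in $A$. Hence we can choose a solution $w$ measurably for every relative cycle $z$.

Now use induction on $q$. Assign the empty list to the simplices of $A$. For any other $\sigma$, the chain $z = \sigma - h\partial\sigma$ is a relative cycle by the induction hypothesis, and we assign to $\sigma$ the chosen solution $w$.
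\end{proof}

We fix these choices from now on.

\begin{defn}
\label{defn:shape}
For a $q$-simplex $\sigma$, consider the indexed family of $q$-simplices $\sigma$, $d_i \eta_j(\sigma)$, and $\eta_j(d_i \sigma)$. The \dfn{shape} of $\sigma$ records:
\begin{enumerate}
\item the lists of coefficients $\lambda_j(\sigma)$ and $\lambda_j(d_i\sigma)$;
\item which members of the family are equal;
\item which members belong to $A$, and which simplices of $A$ they are.
\end{enumerate}
Given a map $Y \map B$, two simplices $\sigma$ and $\sigma'$ are \dfn{$B$-alike} if they have the same shape and the same image in $B$, and if $\eta_j(\sigma)$ and $\eta_j(\sigma')$ have the same image in $B$ for all $j$.
\end{defn}

There are only countably many shapes, and the shape is a measurable function of $\sigma$. It is important that the shape does not depend on $B$.

Write $Y^{[r]}_B$ for the fiber product over $B$ of $r+1$ copies of $Y$, numbered from $0$ to $r$. It has projections $\pr_i$ and a diagonal $\diag: Y \map Y^{[r]}_B$.

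\begin{prop}
\label{prop:alike}
Let $\zeta$ be a $q$-cycle in $Y^{[r]}_B$ with $q \leq D$. Suppose that every simplex occurring in $\zeta$, and every face of such a simplex, is a tuple of $B$-alike simplices. Then $\zeta$ is homologous to $\diag(\pr_0 \zeta)$.
\end{prop}

\begin{proof}
For a tuple $\tau = (\sigma_0, \ldots, \sigma_r)$ of $B$-alike simplices, the formula
\[
\tilde h(\tau) = \sum_j \lambda_j(\sigma_0) \bigl( \eta_j(\sigma_0), \ldots, \eta_j(\sigma_r) \bigr)
\]
defines a chain in $Y^{[r]}_B$. Suppose that $\tau$ occurs in $\zeta$, and expand $\tau - \partial \tilde h \tau - \tilde h \partial \tau$. Each term is a tuple of corresponding members of the families in Definition \ref{defn:shape}. If two terms agree in coordinate $0$, then they agree in every coordinate, by (2). So the terms cancel exactly as they do in $\rho(\sigma_0)$. The surviving terms have coordinate $0$ in $A$, and they are diagonal by (3). Thus the expression equals $\diag(\rho\sigma_0)$.

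Summing over $\zeta$ gives $\zeta - \partial \tilde h \zeta = \diag(\rho \, \pr_0 \zeta)$. Finally, $\rho \, \pr_0\zeta$ is homologous to $\pr_0 \zeta$.
\end{proof}

\section{Invariant Multilinear Forms}
\label{sctn:forms}

In this section, $Q$ is a finite $p$-group, and $M$ is a finite $\Z/p[Q]$-module. Subspaces $V_1, \ldots, V_j$ of $M$ are \dfn{null in $M$} if every $Q$-invariant $j$-linear form on $M$ vanishes on $V_1 \times \cdots \times V_j$. Equivalently, $V_1 \otimes \cdots \otimes V_j$ maps to zero in the coinvariants $(M^{\otimes j})_Q$.

The first lemma replaces subspaces by submodules. Its proof is Kempf's argument for the uniqueness of an optimal filtration \cite{Kem}, which Derksen \cite{De} applied to ranks of tensors.

\begin{lem}
\label{lem:kempf}
If $V_1, \ldots, V_j$ are null in $M$ and have codimension at most $c$, then there is a submodule $M'$ of codimension at most $j^3 c$ such that $j$ copies of $M'$ are null in $M$.
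\end{lem}

\begin{proof}
A basis $e_1, \ldots, e_m$ of $M$ and real numbers $t_1, \ldots, t_m \geq 0$ determine a \emph{weighting} $w$ of $M$: the weight $w(x)$ is the largest $t_a$ such that $e_a$ occurs in $x$, and $w(0) = 0$. The number $\|w\|^2 = \sum t_a^2$ depends only on $w$. Any two weightings can be defined using the same basis, since any two flags have a common adapted basis.

Call $(w_1, \ldots, w_j)$ admissible if $\sum w_i(x_i) \geq 1$ whenever some invariant form is non-zero at $(x_1, \ldots, x_j)$. It is enough to check this when each $x_i$ belongs to a basis defining $w_i$. So for fixed bases, admissibility is a closed convex condition on the numbers $t_a$. Let $w_i$ be $0$ on $V_i$ and $1$ elsewhere; this tuple is admissible and has $\sum \|w_i\|^2 \leq jc$.

There are finitely many bases, so some admissible tuple minimizes $\sum \|w_i\|^2$. It is unique, because averaging two different minimizers in common bases would decrease the sum. The group $Q$ permutes the admissible tuples, so the minimizer is $Q$-invariant.

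Thus $M_i = \{ x : w_i(x) < 1/j \}$ is a submodule of codimension at most $j^2\|w_i\|^2$, and $M_1, \ldots, M_j$ are null. Take $M' = \bigcap M_i$.
\end{proof}

\begin{lem}
\label{lem:count}
Let $r, \kappa, c \geq 1$. Suppose that for every $j \leq r$ and every submodule $M'$ of $M$, of codimension $u$ say, there are subspaces $V_1, \ldots, V_j$ of $M'$ that are null in $M'$ and have codimension at most $\kappa(c+u)$ in $M'$. Then
\[
\dim M \leq C \, |Q|^{1/r} c,
\]
where $C$ depends only on $\kappa$ and $r$.
\end{lem}

\begin{proof}
For $u \geq c$, let $\psi_j(u)$ be the largest dimension of $(M_1 \otimes \cdots \otimes M_j)_Q$, where the $M_i$ are submodules of codimension at most $u$. Thus $\psi_0(u) = 1$.

Given such $M_i$, apply the hypothesis and Lemma \ref{lem:kempf} to their intersection. We obtain a submodule $M''$ of $\bigcap M_i$ such that $(M'')^{\otimes j}$ maps to zero in $(M_1 \otimes \cdots \otimes M_j)_Q$. Its codimension in $M$ is at most $\kappa' u$, where $\kappa' \geq 1$ depends only on $\kappa$ and $r$. The quotient of $M_1 \otimes \cdots \otimes M_j$ by $(M'')^{\otimes j}$ has a filtration with factors
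\[
(M'')^{\otimes (i-1)} \otimes (M_i/M'') \otimes M_{i+1} \otimes \cdots \otimes M_j,
\]
and $M_i/M''$ has at most $\kappa' u$ composition factors, all trivial. Since coinvariants are right exact, $\psi_j(u) \leq j \kappa' u \, \psi_{j-1}(\kappa' u)$. By induction, $\psi_r(c) \leq (Cc)^r$.

By Nakayama's lemma, the module $M^{\otimes r}$ is generated by at most $\psi_r(c)$ elements. Therefore $(\dim M)^r \leq |Q| (Cc)^r$.
\end{proof}

\section{Homology Growth}
\label{sctn:growth}

From here through Section \ref{sctn:low}, we take $R = \Z/p$. For a $p$-finite space $L$, let $\|L\|$ be the product of the orders of its homotopy groups.

\begin{defn}
A \dfn{test of degree $n$} consists of a $p$-finite space $L$ with $\pi_i L = 0$ for $i > n$, a map $f: Y \map L$ that factors through some $T_k$, and an elementary abelian subgroup $M$ of $\pi_n L$ that is stable under $\pi_1 L$. Its \dfn{cost} is
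\[
c = 1 + \log_p \frac{\|L\|}{|M \cap f_* \pi_n Y|}.
\]
\end{defn}

\begin{thm}
\label{thm:test}
Suppose that $H_i(Y;\Z/p)$ is countable for $i \leq nr$. There is a constant $C$ such that every test of degree $n$ satisfies $\dim M \leq C |Q|^{1/r} c$, where $Q$ is the image of $\pi_1 L$ in the automorphism group of $M$.
\end{thm}

\begin{proof}
Replacing $M$ by a submodule of codimension $u$ gives a test of cost at most $c+u$. By Lemma \ref{lem:count}, it suffices to prove the following claim for each $j \leq r$: \emph{there is a constant $\kappa$ such that, for every test, $M$ has null subspaces $V_1, \ldots, V_j$ of codimension at most $\kappa c$.} We apply Section \ref{sctn:contr} with $D = nr$.

\emph{Step 1: cohomology classes.} Killing $M$ and all higher homotopy groups gives a map $L \map B$ with homotopy fiber $K(M,n)$. We may assume that $B$ is a minimal Kan complex and that $L \map B$ is a fibration. Since $\|B\| \leq p^c$, the number of $q$-simplices of $B$ is
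\begin{equation}
\label{eq:size}
\prod_i |\pi_i B|^{\binom{q}{i}} \leq p^{2^q c}.
\end{equation}
The module $M$ is a local system on $B$. The projection $\pr_0: L \times_B L \map L$ has fiber $K(M,n)$, and the diagonal is a section. By the relative Serre spectral sequence, there is a class $\theta$ in $H^n(L \times_B L; M)$ that vanishes on the diagonal and restricts to the fundamental class on this fiber. On the fiber $K(M,n)^2$ over $B$, it is the difference of the two fundamental classes.

Let $\theta_i$ be the pullback of $\theta$ to $L^{[j]}_B$ along $(\pr_0, \pr_i)$. Each invariant $j$-linear form $\phi$ on $M$ gives a class
\[
\omega_\phi = \phi(\theta_1 \cup \cdots \cup \theta_j) \in H^{nj}(L^{[j]}_B; \Z/p).
\]
We pull it back to $Y^{[j]}_B$. It vanishes on the diagonal.

\emph{Step 2: cycles.} Let $\Pi = (\Delta^n)^j$, with initial vertex $v$. Let $\partial_i \Pi$ be the subspace where the $i$th coordinate lies in $\partial\Delta^n$. By the $i$th axis we mean the copy of $\Delta^n$ through $v$ in the $i$th direction. Let $S$ be the sphere made of two copies of $\Delta^n$ with a common boundary. Then $S^{\times j}$ is a union of copies $\Pi_\epsilon$ of $\Pi$, indexed by $\epsilon$ in $\{0,1\}^j$.

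Suppose given maps $g_0, \ldots, g_j: \Pi \map Y$ that have the same composite to $B$, such that $g_i = g_0$ on $\partial_i \Pi$. Define a map $S^{\times j} \map Y^{[j]}_B$ as follows. On $\Pi_\epsilon$, coordinate $0$ is $g_0$, and coordinate $i$ is $g_0$ if $\epsilon_i = 0$ and $g_i$ if $\epsilon_i = 1$. Let $\zeta$ be the image of the fundamental cycle.

The restrictions of $fg_0$ and $fg_i$ to the $i$th axis form a sphere in $L$; call its class $a_i$. We claim that $a_i$ belongs to $M$ and that
\begin{equation}
\label{eq:value}
\omega_\phi(\zeta) = \pm \phi(a_1, \ldots, a_j).
\end{equation}
Indeed, the pullback $L'$ of $L \map B$ to the contractible space $\Pi$ is a $K(M,n)$, and each coordinate gives a map $S^{\times j} \map L'$. Coordinate $0$ factors through $\Pi$, so it is null-homotopic. Coordinate $i$ factors through $S \times (\Delta^n)^{j-1}$, so it is homotopic to the $i$th projection followed by the sphere $a_i$. Hence $\theta_i$ pulls back to $a_i$ times the generator of the cohomology of the $i$th factor, which proves the claim.

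\emph{Step 3: random spheres.} The set $\Omega$ of maps $\Pi \map E\hat\G$ is a profinite group; let $\mu$ be its Haar probability measure. Each $e$ in $\Omega$ projects to a map $\bar e: \Pi \map Y$. Let $K_i$ be the closed subgroup of maps that take $\partial_i \Pi$ into $\hat\G$ and take $v$ to $1$. For $x$ in $K_i$, the maps $\bar e$ and $\overline{ex}$ agree on $\partial_i \Pi$. Their restrictions to the $i$th axis therefore define a class $a_i(e,x)$ in $\pi_n L$.

For fixed $e$ and Haar-distributed $x$, this class is uniformly distributed in $f_* \pi_n Y$. To see this, restrict $x$ to the boundary of the $i$th axis. This defines a continuous homomorphism $K_i \map \pi_{n-1}\hat\G$. It is surjective, since every based map $\partial\Delta^n \map \hat\G$ extends to a map $\Delta^n \map E\hat\G$, which we may compose with the $i$th projection of $\Pi$. Under the isomorphism $\pi_n Y \cong \pi_{n-1}\hat\G$, this homomorphism gives the class of the sphere in $Y$ when $e = 1$, up to inversion. A general $e$ is homotopic to $1$, and a homotopy changes all of the classes by the action of a single element of $\pi_1 Y$.

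\emph{Step 4: counting.} Let $\tau$ range over the finitely many simplices of $\Pi$ of dimension at most $nj$. There are countably many shapes, so there is a set $\Omega_0$ of positive measure on which the shape of each $\bar e(\tau)$ is constant. This set is independent of the test.

Partition $\Omega_0$ according to the images in $B$ of all the simplices $\bar e(\tau)$ and $\eta_l(\bar e(\tau))$. The number of these simplices is independent of the test. By (\ref{eq:size}), one of the parts contains a Borel set $\Omega_1$ with $\mu(\Omega_1) \geq p^{-\kappa_1 c}$, where $\kappa_1$ is also independent of the test. If $e$ and $e'$ belong to $\Omega_1$, then $\bar e(\tau)$ and $\bar e'(\tau)$ are $B$-alike for all $\tau$.

Put $\delta = \mu(\Omega_1)/2j$. By Fubini's theorem, the elements $e$ of $\Omega_1$ for which $\{ x \in K_i : ex \in \Omega_1 \}$ has measure less than $\delta$ in $K_i$ form a set of measure at most $\delta$. So we can choose $e$ in $\Omega_1$ for which all $j$ of these sets have measure at least $\delta$. Let
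\[
A_i = \{ a_i(e,x) : x \in K_i, \ ex \in \Omega_1 \}.
\]
By Step 2, $A_i$ is contained in $M$. By Step 3,
\[
|A_i| \geq \delta \, |f_*\pi_n Y| \geq \delta p^{-c} |M|.
\]
Thus the span $V_i$ of $A_i$ has codimension at most $\kappa c$ for a suitable constant $\kappa$.

Finally, choose any $x_i$ in $K_i$ with $ex_i$ in $\Omega_1$, and form the cycle $\zeta$ of Step 2 from $g_0 = \bar e$ and $g_i = \overline{ex_i}$. By Proposition \ref{prop:alike}, it is homologous to a diagonal cycle, so $\omega_\phi(\zeta) = 0$. By (\ref{eq:value}), every invariant form vanishes on $A_1 \times \cdots \times A_j$. Hence $V_1, \ldots, V_j$ are null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $W$ be the space of $\Z/p$-linear combinations of simplices of $X_N$ whose coefficients add up to $1$. It is isomorphic to a simplicial vector space, and $\pi_i W = \tilde H_i(X_N;\Z/p)$. The inclusion $X_N \map W$ is $G/N$-equivariant, so it induces a map from $X$ to the Borel construction of $W$. Let $L$ be the $n$th Postnikov section of this Borel construction. It is $p$-finite, so we obtain a map $f: Y \map L$.

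Take $M = \pi_n W = H_n(X_N;\Z/p)$. The action of $\pi_1 L$ on $M$ factors through $G/N$, and
\[
\|L\| = |G:N| \, p^{b_1(N) + \cdots + b_n(N)}.
\]
The map $f$ lifts to $Y_N \map P_n W$. There is a class in $H^n(P_n W; M)$ that is the identity on $\pi_n$ and restricts to the tautological class of $X_N$. It follows that $f_*: \pi_n Y_N \map M$ is the Hurewicz map. So the cost is at most
\[
1 + \log_p|G:N| + s_n(N) + \sum_{0<i<n} b_i(N),
\]
and Theorem \ref{thm:test} applies.
\end{proof}

Other tests give other results. The following one generalizes Bousfield's example $S^1 \vee S^n$, and it is a mod $p$ counterpart of a case of \cite{Go}.

\begin{cor}
If the pro-$p$ completion of $\pi_1 X$ is infinite, then $X \vee S^n$ is $\Z/p$-bad for every $n \geq 1$.
\end{cor}

\begin{proof}
Let $Q$ be a finite $p$-group quotient of $\pi_1 X$, let $M = \Z/p[Q]$, and let $L$ be the Borel construction of $K(M,n)$. Map $X$ to $L$ through the zero section, and map $S^n$ by the element $1$ of $M$. The image of $\pi_n$ contains $M$, so this test for $X \vee S^n$ has cost $1 + \log_p |Q|$. Since $\dim M = |Q|$, the inequality of Theorem \ref{thm:test} with $r=2$ fails for large $Q$.
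\end{proof}

\section{Spaces of Finite Rank}
\label{sctn:rank}

\begin{defn}
The space $X$ has \dfn{finite rank} at $p$ if $G$ is $p$-adic analytic and $\pi_n Y$ is a finitely generated $\Z_p$-module for every $n \geq 2$.
\end{defn}

We recall some facts from \cite{DDMS} and \cite{L}. Analytic pro-$p$ groups are closed under closed subgroups, quotients, and extensions. An analytic pro-$p$ group $\Gamma$ of dimension $d$ has an open normal uniform subgroup $U$. The $p^j$th powers in $U$ form an open normal uniform subgroup $U_j$, with
\[
|\Gamma : U_j| = |\Gamma : U| \, p^{dj} \qquad \text{and} \qquad \dim H^c_i(U_j) = \binom{d}{i}.
\]

\begin{lem}
\label{lem:module}
If $W$ is an infinite profinite $\Z/p[[\Gamma]]$-module, then the coinvariants $W_{U_j}$ have dimension at least $p^j$.
\end{lem}

\begin{proof}
Let $I$ be the augmentation ideal, and let $W^a$ be the closure of $I^a W$. Since $g^{p^j} - 1 = (g-1)^{p^j}$, the module $W_{U_j}$ maps onto $W/W^{p^j}$. If $W/W^a$ is finite, then $W^a \neq 0$, so $W^{a+1} \neq W^a$ by Nakayama's lemma.
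\end{proof}

\begin{lem}
\label{lem:postnikov}
Suppose that $G$ is analytic, and let $n \geq 2$ be minimal such that $\pi_n Y$ is not a finitely generated $\Z_p$-module. Then $s_n(U_j)$ and the numbers $b_i(U_j)$ for $i < n$ are bounded independently of $j$, while $b_n(U_j) \geq p^j - O(1)$.
\end{lem}

\begin{proof}
The universal cover of $P_{n-1} Y$ has finite continuous homology in each degree, because it has finitely many homotopy groups and each is a finitely generated $\Z_p$-module. Let $Z_j$ be the cover of $P_{n-1} Y$ corresponding to $U_j$. Pro-$p$ groups act nilpotently on finite $\Z/p$-modules, so the Serre spectral sequence bounds $\dim H^c_i(Z_j)$ independently of $j$.

The map $Y_{U_j} \map Z_j$ is an isomorphism on $H^c_i$ for $i < n$, and there is an exact sequence
\[
H^c_{n+1}(Z_j) \map (\pi_n Y \otimes \Z/p)_{U_j} \map H^c_n(Y_{U_j}) \map H^c_n(Z_j),
\]
whose middle map is induced by the Hurewicz map. Now apply Lemma \ref{lem:module} to the infinite module $\pi_n Y \otimes \Z/p$.
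\end{proof}

\begin{prop}
\label{prop:necessary}
Suppose that $H_i(Y;\Z/p)$ is countable for all $i$.
\begin{enumerate}
\item If $K$ is a closed normal subgroup of $G$ and $G/K$ is analytic, then $K$ is topologically finitely generated.
\item If $G$ is analytic or solvable, then $X$ has finite rank.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), let $d$ be the dimension of $\Gamma = G/K$, and let $N_j$ be the preimage of $U_j$ in $G$. There is an exact sequence
\[
H^c_2(U_j) \map H^c_1(K)_{U_j} \map H^c_1(N_j).
\]
If $K$ is not finitely generated, then $H^c_1(K)$ is infinite, so $b_1(N_j) \geq p^j - O(1)$ by Lemma \ref{lem:module}. But Theorem \ref{thm:growth} gives $b_1(N_j) = O(j p^{dj/r})$. This is a contradiction for $r > d$.

If $G$ is analytic but $X$ does not have finite rank, then Lemma \ref{lem:postnikov} and Theorem \ref{thm:growth} give the same contradiction for $b_n(U_j)$.

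Finally, let $G^{(i)}$ be the closed derived series. If $G/G^{(i)}$ is analytic, then (1) shows that $G^{(i)}/G^{(i+1)}$ is a finitely generated abelian pro-$p$ group, so $G/G^{(i+1)}$ is analytic. Thus $G$ is analytic if it is solvable.
\end{proof}

For a space of finite rank, goodness is a property of $G$ alone.

\begin{prop}
\label{prop:sufficient}
Suppose that $X$ has finite rank. Then $X$ is $\Z/p$-good if and only if the map $H_*(G;\Z/p) \map H^c_*(G)$ from the homology of the abstract group $G$ is an isomorphism.
\end{prop}

\begin{proof}
Since $H_*(X;\Z/p) \cong H^c_*(Y)$, goodness means that the ordinary and continuous homology of $Y$ agree. They agree, and are finite in each degree, for $K(\Z/p,n)$ and $K(\Z_p,n)$. By induction on the Postnikov tower, the same holds for the universal cover $\tilde Y$. The group $G$ acts nilpotently on each $H_i(\tilde Y;\Z/p)$.

Now compare the ordinary and continuous Serre spectral sequences of $\tilde Y \map Y \map K(G,1)$. If the mapping cone of the comparison map for $G$ has no homology below degree $m$, then the same is true with coefficients in any finite nilpotent module. Hence the cone for $Y$ has no homology below degree $m$, and the two cones have the same homology in degree $m$.
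\end{proof}

It remains to express finite rank in terms of covers. The next lemma is a standard consequence of a theorem of Lazard; compare \cite{S}.

\begin{lem}
\label{lem:zassenhaus}
If $G$ is not analytic, then for arbitrarily large $k$ there are open normal subgroups $N \leq N'$ of $G$ such that $N'/N \cong (\Z/p)^k$ and $|G:N| \leq p^{3k}$.
\end{lem}

\begin{proof}
Let $D_m$ be the $m$th mod $p$ dimension subgroup, and put $a_m = \log_p |G:D_m|$. Since $G$ is not analytic, $D_m \neq D_{m+1}$ for all $m$ \cite[Thm.~11.4]{DDMS}, so $a_m \geq m-1$. It follows that $a_{2m} \geq \frac{3}{2} a_m$ for infinitely many $m$. The group $D_m/D_{2m}$ is elementary abelian, and for these $m$ its rank is at least $a_{2m}/3$.
\end{proof}

\begin{prop}
\label{prop:bounded}
The space $X$ has finite rank if and only if, for each $n$, the numbers $b_n(N)$ are bounded independently of $N$.
\end{prop}

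\begin{proof}
If the numbers are bounded, then $G$ is analytic by Lemma \ref{lem:zassenhaus}, because $b_1(N') \geq k$. Lemma \ref{lem:postnikov} then shows that $X$ has finite rank.

Conversely, suppose that $X$ has finite rank. The homology of $\tilde Y$ is finite in each degree, so it suffices to bound $\dim H^c_i(N)$. The group $N \cap U$ is torsion-free and has bounded rank. It therefore has a characteristic powerful subgroup of bounded index, which is uniform \cite[Ch.~3 and Thm.~4.5]{DDMS}. So $N$ has a normal uniform subgroup of bounded index, and the Hochschild-Serre spectral sequence gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solv}]
The group $G$ is a virtually solvable pro-$p$ group, so it is solvable. Condition (1) implies (2) because $X$ has finite type, and (2) implies (3) by Proposition \ref{prop:necessary}. Conditions (3) and (4) are equivalent by Proposition \ref{prop:bounded}.

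If (3) holds, then $G$ has a finite subnormal series of closed subgroups whose factors are finite or isomorphic to $\Z_p$. The abstract and continuous homology of such a group agree, by a theorem of Mislin \cite[\S~2]{FKRS}. Thus (1) follows from Proposition \ref{prop:sufficient}.
\end{proof}

Euler characteristics are multiplicative in finite covers, so we have the following special case.

\begin{cor}
A connected finite complex with virtually solvable fundamental group and non-zero Euler characteristic is $\Z/p$-good if and only if $G$ is finite.
\end{cor}

\section{Low-Dimensional Complexes}
\label{sctn:low}

We will use the following theorem of Carlsson \cite{C}, in the form given for all primes in \cite{ABIM}. If a bounded complex of finitely generated free modules over the mod $p$ group algebra of $(\Z/p)^k$ has non-zero homology, then the Loewy lengths of its homology modules add up to at least $k+1$.

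\begin{prop}
\label{prop:gap}
Let $X$ be a finite complex such that $G$ is not analytic. There is a number $\delta > 0$ such that $\sum_i b_i(N) \geq |G:N|^\delta$ for open normal subgroups $N$ of arbitrarily large index.
\end{prop}

\begin{proof}
Choose $N \leq N'$ as in Lemma \ref{lem:zassenhaus}. The group $N'/N$ acts freely on $X_N$, and its group algebra is $\Z/p[x_1, \ldots, x_k]/(x_1^p, \ldots, x_k^p)$. Let $d$ be the dimension of $X$. By the theorem just quoted, there is a homology class $z$ of $X_N$ that is not killed by some monomial of degree at least $k/(d+1) - 1$.

Let $m$ be the largest monomial, in the degree-lexicographic order, with $mz \neq 0$. The classes $m'z$, where $m'$ divides $m$, are linearly independent. Indeed, if $m'$ is the smallest monomial in a relation, then multiplying the relation by $m/m'$ shows that $mz = 0$. The monomial $m$ involves at least $(\deg m)/(p-1)$ variables, so some $b_i(N)$ is at least $2^{(\deg m)/(p-1)}$. This is exponential in $k$, while $|G:N| \leq p^{3k}$.
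\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
We have $b_3(N) \leq 1$ and $\chi(X_N) \leq 0$, so $b_2(N) \leq b_1(N)$. Thus $\sum_i b_i(N) \leq 2 b_1(N) + 2$. If $G$ were not analytic, then Proposition \ref{prop:gap} would contradict Theorem \ref{thm:growth} with $n=1$ and $r > 1/\delta$. So $G$ is analytic, and Propositions \ref{prop:necessary} and \ref{prop:bounded} finish the proof.
\end{proof}

\section{$\Z$-Completions}
\label{sctn:Z}

In this section, $R = \Z$. Let $X' \map X$ be a regular $p$-cover, with group $Q$, that is not a rational homology isomorphism. Then there is a non-trivial irreducible rational representation $V$ of $Q$ with $H_*(X;V) \neq 0$. Let $n$ be minimal such that $H_n(X;V) \neq 0$, and note that $n \geq 1$. We will show that $H_i(Y;\Z)$ is uncountable for some $i \leq 2n$.

Put $B = \Eb Q$. Since $Q$ is nilpotent, the map $X \map B$ factors through $T_m$ for all large $m$, and we consider only such $m$. Let $F_m$ be the fiber of $X \map T_m$. The first step is to see that the twisted homology of $X$ comes from $F_m$, however large $m$ is.

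\begin{lem}
\label{lem:fiber}
The map $H_n(F_m;\Q) \otimes V \map H_n(X;V)$ is surjective.
\end{lem}

\begin{proof}
The group $\Gamma = \pi_1 T_m$ is finitely generated and nilpotent, so $\Q\Gamma$ is Noetherian. The rational homology groups of the universal cover $\tilde T_m$ are finite-dimensional nilpotent $\Gamma$-modules. The pullback of $X$ to $\tilde T_m$ has a Serre spectral sequence of $\Q\Gamma$-modules, with
\[
E^2_{a,q} = H_a(\tilde T_m;\Q) \otimes H_q(F_m;\Q).
\]
The abutment is finitely generated in each degree because $X$ has finite type. By induction on $q$, each $H_q(F_m;\Q)$ is finitely generated, and hence so is $W_q = H_q(F_m;\Q) \otimes V$.

If $W$ is a Noetherian $\Q\Gamma$-module with $H_0(\Gamma;W) = 0$, then $H_*(\Gamma;W) = 0$ \cite{Dw} \cite{R}. In that case $H_*(T_m;W) = 0$ as well, since $\Gamma$ acts nilpotently on the homology of $\tilde T_m$.

Now consider the spectral sequence $H_a(T_m; W_q) \Rightarrow H_{a+q}(X;V)$. Let $q < n$, and suppose that all rows below the $q$th vanish. Then $H_0(\Gamma;W_q) = H_q(X;V) = 0$, so the $q$th row vanishes too. It follows that $H_n(X;V) = H_0(\Gamma;W_n)$.
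\end{proof}

Choose a $Q$-invariant lattice $\Lambda$ in $V$ and a positive definite invariant integral form $\langle -,- \rangle$ on $\Lambda$. As $V$ is self-dual, there is a class $\alpha$ in $H^n(X;\Lambda)$ that is non-zero in $H^n(X;V)$. By Lemma \ref{lem:fiber}, for every $m$ there is a class $z$ in $H_n(F_m;\Z)$ such that $\alpha(z) \neq 0$ in $\Lambda$.

\begin{prop}
\label{prop:Z}
The group $H_i(Y;\Z)$ is uncountable for some $i \leq 2n$.
\end{prop}

\begin{proof}
Suppose not, and apply Section \ref{sctn:contr} with $D = 2n$. For $q \leq 2n$, the $q$-simplices of $Y$ fall into countably many measurable classes of $B$-alike simplices. Each class differs from an open set by a meager set, and these open sets have dense union.

The face maps are open, so there is a $2n$-simplex $y$ such that $y$ and all of its iterated faces lie in these open sets. Therefore we can choose $m$ with the following property: for every iterated face $y'$ of $y$, including $y$ itself, a comeager subset of the simplices that agree with $y'$ in $T_m$ belongs to a single class.

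For this $m$, choose $z$ as above. Choose $a$ so that $p^a$ does not divide the positive integer $\langle \alpha(z), \alpha(z) \rangle$. The $Q$-module $\Lambda/p^a$ is nilpotent. By (\ref{eq:tower}), the reduction of $\alpha$ comes from a class $\alpha'$ in $H^n(T_k;\Lambda/p^a)$ for some $k \geq m$. The two pullbacks of the local system to $T_k \times_B T_k$ coincide, so we have a class
\[
\omega = \langle \pr_0^* \alpha', \pr_1^* \alpha' \rangle \in H^{2n}(T_k \times_B T_k; \Z/p^a).
\]
Its value on the image of $z \times z$ is $\pm\langle \alpha(z), \alpha(z) \rangle$, which is not zero.

We next move the class $z \times z$ close to $y$. Represent it by a map to $F_m \times F_m$ from a finite simplicial complex $\Sigma$ of dimension $2n$ that carries a cycle. We may assume that $\Sigma$ is a barycentric subdivision, ordered by dimension. Sending the barycenter of an $i$-simplex to the vertex $i$ defines a map $\Sigma \map \Delta^{2n}$. This map is injective on each simplex and homotopic to a constant. Let $u: \Sigma \map T_m$ be its composite with the image of $y$.

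Lift the resulting null-homotopy of $u$ along the fibration $Y \times_{T_m} Y \map T_m$. We get two lifts $f_0, f_1: \Sigma \map Y$ of $u$. Together they define a cycle $\zeta$ in $Y \times_B Y$ that represents the image of $z \times z$. In particular, $\omega(\zeta) \neq 0$, and $\pr_0 \zeta$ is a boundary.

The lifts of $u$ to $Y$ form a Polish space. By Lemma \ref{lem:open}, evaluation at a non-degenerate simplex $\tau$ of $\Sigma$ is an open map onto the space of simplices over $u(\tau)$. By the choice of $m$, there is a comeager set of lifts, any two of which take every such $\tau$ to $B$-alike simplices. Choose $f_0'$ and $f_1'$ in this set that have the same composites to $T_k$ as $f_0$ and $f_1$.

By Proposition \ref{prop:alike}, the corresponding cycle $\zeta'$ is homologous to $\diag(\pr_0 \zeta')$. But $\zeta'$ and $\zeta$ have the same image in $T_k \times_B T_k$. Hence
\[
\omega(\zeta) = \omega(\diag(\pr_0 \zeta)) = 0,
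\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
The first statement follows from Proposition \ref{prop:Z}, since the homology of $X$ is countable.

Suppose that $X$ is finite with $\chi(X) \neq 0$. If $H_1(X;\Z) \neq 0$, then $X$ has a regular cover of some prime degree $p$. Its Euler characteristic is $p \chi(X) \neq \chi(X)$, so $X$ is $\Z$-bad. If $H_1(X;\Z) = 0$, then $X$ is $\Z$-good by \cite[VII.3.2]{BK}.
\end{proof}

\section{Questions}
\label{sctn:?}

Two problems separate our results from a classification of all $\Z/p$-good finite complexes.

\begin{ques}
Does every $\Z/p$-good finite complex have finite rank?
\end{ques}

By Proposition \ref{prop:gap}, it would be enough to remove the term $s_n(N)$ from Theorem \ref{thm:growth}. That term is present because our cycles are products of spheres. We do not know how to use the higher homology of the groups $N$ themselves.

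\begin{ques}
Do the abstract and continuous mod $p$ homology of every $p$-adic analytic pro-$p$ group agree?
\end{ques}

This is a case of a question of Mislin \cite{FKRS}. If both answers are positive, then Propositions \ref{prop:sufficient} and \ref{prop:bounded} show that Theorem \ref{thm:solv}, apart from condition (2), holds for all finite complexes.

\begin{ques}
Which finite complexes with Euler characteristic zero are $\Z$-good?
\end{ques}

Theorem \ref{thm:Z} gives a necessary condition, which excludes the Klein bottle, for example. Its proof uses only representations with finite image, and $p$-adic representations with infinite image should give further conditions.

\begin{thebibliography}{DDMS}

\bibitem[ABIM]{ABIM} L.~L.~Avramov, R.-O.~Buchweitz, S.~B.~Iyengar, and C.~Miller, \emph{Homology of perfect complexes}, Adv. Math. \textbf{223} (2010), 1731--1781.

\bibitem[Ba]{Ba} G.~Bastardas, Ph.D. thesis, Universitat Aut\`onoma de Barcelona, 2003.

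\bibitem[BF]{BF} J.~Benabent Guerrero and R.~Flores, \emph{Bousfield-Kan completion and very large groups}, arXiv:2511.02582.

\bibitem[Bo]{Bo} A.~K.~Bousfield, \emph{On the $p$-adic completions of nonnilpotent spaces}, Trans. Amer. Math. Soc. \textbf{331} (1992), 335--359.

\bibitem[BK]{BK} A.~K.~Bousfield and D.~M.~Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[C]{C} G.~Carlsson, \emph{On the homology of finite free $(\Z/2)^n$-complexes}, Invent. Math. \textbf{74} (1983), 139--147.

\bibitem[De]{De} H.~Derksen, \emph{The $G$-stable rank for tensors and the cap set problem}, Algebra Number Theory \textbf{16} (2022), 1071--1097.

\bibitem[DDMS]{DDMS} J.~D.~Dixon, M.~P.~F.~du Sautoy, A.~Mann, and D.~Segal, \emph{Analytic pro-$p$ groups}, second ed., Cambridge University Press, 1999.

\bibitem[DDK]{DDK} E.~Dror, W.~G.~Dwyer, and D.~M.~Kan, \emph{An arithmetic square for virtually nilpotent spaces}, Illinois J. Math. \textbf{21} (1977), 242--254.

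\bibitem[Dw]{Dw} W.~G.~Dwyer, \emph{Vanishing homology over nilpotent groups}, Proc. Amer. Math. Soc. \textbf{49} (1975), 8--12.

\bibitem[FKRS]{FKRS} G.~A.~Fern\'andez-Alcober, I.~V.~Kazachkov, V.~N.~Remeslennikov, and P.~Symonds, \emph{Comparison of the discrete and continuous cohomology groups of a pro-$p$ group}, arXiv:math/0701737.

\bibitem[Go]{Go} N.~Golub, \emph{Wedges, rational completion and $\Q$-bad spaces}, arXiv:2610.12255.

\bibitem[I]{I} D.~C.~Isaksen, \emph{Completions of pro-spaces}, Math. Z. \textbf{250} (2005), 113--143.

\bibitem[IM1]{IM1} S.~O.~Ivanov and R.~Mikhailov, \emph{On discrete homology of a free pro-$p$-group}, Compos. Math. \textbf{154} (2018), 2195--2204.

\bibitem[IM2]{IM2} S.~O.~Ivanov and R.~Mikhailov, \emph{A finite $\Q$-bad space}, Geom. Topol. \textbf{23} (2019), 1237--1249.

\bibitem[Kec]{Kec} A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Math. 156, Springer, 1995.

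\bibitem[Kem]{Kem} G.~R.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem[L]{L} M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965), 389--603.

\bibitem[R]{R} D.~J.~S.~Robinson, \emph{The vanishing of certain homology and cohomology groups}, J. Pure Appl. Algebra \textbf{7} (1976), 145--167.

\bibitem[S]{S} A.~Shalev, \emph{Growth functions, $p$-adic analytic groups, and groups of finite coclass}, J. London Math. Soc. \textbf{46} (1992), 111--122.

\end{thebibliography}

\end{document}
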